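\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{warn}[thm]{Warning}

\newcommand{\cat}[1]{\textbf{\textup{#1}}}
\newcommand{\N}{\mathrm N}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\conn}{\mathrm{conn}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Ex}{Ex}
\let\phi=\varphi

\begin{document}
\title{Discrete monoids and global homotopy types}
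\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a global version of McDuff's theorem: discrete monoids model the homotopy theory of pointed global spaces whose underlying space is connected. Likewise, monoids with an action of a finite group $G$ model all pointed genuine $G$-spaces with connected underlying space, with no condition on the fixed points. We also determine exactly which families of infinite groups can replace the finite groups in the global statement.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Every homotopy type is the classifying space of a small category. McDuff \cite{mcduff} showed that one object is enough in the connected case: every connected homotopy type is the classifying space of a discrete monoid.

A category $C$ has a much finer invariant than its classifying space. As $H$ ranges over the finite groups, the nerves of the categories $\Fun(BH,C)$ of $H$-objects form a \emph{global space} $\N_\gl C$, that is, a presheaf of spaces on the $2$-category of finite groups, homomorphisms, and conjugations. Schwede \cite{schwede} proved that this \emph{global nerve} makes small categories a model of all global spaces. In particular, categories record the homotopy types of orbifolds together with their isotropy groups.

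This leaves the question which global homotopy types come from monoids. McDuff's theorem only controls the value at the trivial group, and there is reason to expect restrictions on the other values. An $H$-object in $BM$ is a homomorphism $H\to M^\times$, so all isotropy has to fit into a single group of units. This does obstruct realization by finite monoids (Warning~\ref{warn:finite}), and it obstructs realization by arbitrary monoids as soon as $\mathbb Z$ is admitted as a test group. Our main result is that for finite test groups, connectivity is the only obstruction:

\begin{introthm}[see Theorem~\ref{thm:global}]\label{intro:global}
The global nerve induces an equivalence between the quasi-category of discrete monoids, with respect to the global equivalences, and the quasi-category of pointed global spaces with connected underlying space.
\end{introthm}

The inverse is given by an explicit presentation. For a global space with finitely many cells, the monoid can be chosen finitely presented (Corollary~\ref{cor:fp}).

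There is a parallel question for a fixed group $G$. If $G$ acts on a monoid $M$, then all strict fixed points $(BM)^H=B(M^H)$ are connected. Hence even the one-point compactification of a non-zero representation without trivial summands is not of the form $\N BM$. Passing to categorical homotopy fixed points removes this restriction entirely:

\begin{introthm}[see Theorem~\ref{thm:equivariant}]\label{intro:equivariant}
Let $G$ be a finite group. The functor $M\mapsto\N\Fun(EG,BM)$ exhibits the quasi-category of pointed genuine $G$-spaces with connected underlying space as a localization of the category of monoids with $G$-action.
\end{introthm}

We prove this more generally for proper actions of discrete groups. Both theorems follow from one comparison between $G$-monoids and pointed connected $G$-categories, Theorem~\ref{thm:comparison}. It also holds for the $G$-global weak equivalences of \cite{lenz-cat}, and we show that these belong to a model structure on $G$-monoids (Theorem~\ref{thm:model}).

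\subsection*{Infinite isotropy}
For a class of groups $\mathcal F$, call a functor $f$ an \emph{$\mathcal F$-equivalence} if $\Fun(BH,f)$ induces a weak homotopy equivalence on nerves for all $H\in\mathcal F$. The following theorem determines how far McDuff's theorem extends.

\begin{introthm}[see Theorem~\ref{thm:families}]\label{intro:families}
Let $\mathcal F$ be a non-empty class of groups closed under quotients. Every connected small category is $\mathcal F$-equivalent to a monoid if and only if $\mathcal F$ contains neither an infinite cyclic group nor a free product of two non-trivial groups.
\end{introthm}

McDuff's theorem is the case where $\mathcal F$ consists of the trivial groups. Other examples are the class of all torsion groups and the class of all groups with Serre's property FA.

\subsection*{Related work}
Fiedorowicz \cite{fiedorowicz} gave a functorial form of McDuff's theorem, together with conditions under which classifying spaces turn amalgams of monoids into homotopy pushouts. Bass--Serre trees for amalgams of monoids were developed by Gray and Steinberg \cite{gray-steinberg}. The non-equivariant map underlying Proposition~\ref{prop:collapse} is studied by Gao and Wu \cite{gao-wu}. Recently, Ben-Bassat \cite{ben-bassat} realized all finite simply connected complexes by finite monoids. These results concern the ordinary classifying space, and I am not aware of an earlier description of the global homotopy types of monoids.

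For categories with many objects, the global comparison is due to Schwede \cite{schwede}, and its $G$-global and equivariant versions are due to Lenz \cite{lenz-cat}. In the proof of Theorem~\ref{intro:equivariant} we compare strict and homotopy fixed points by passing to \emph{saturated} $G$-categories, as in \cite[Section~7]{lenz-genuine}.

\subsection*{Strategy and outline}
Identifying all objects of a category produces a monoid, at the price of additional loops. We remove these loops by a monoid amalgam which attaches one $2$-cell for each edge of a spanning tree. The difficulty is that categorical homotopy fixed points preserve neither pushouts nor weak homotopy equivalences in general, so knowing the effect of these two steps on classifying spaces does not help. We will show that in both steps the comma categories in Quillen's Theorem~A are trees of categories with terminal objects. This description survives the passage to homotopy fixed points, because finite groups have fixed points on trees.

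Section~\ref{sec:hfp} turns this idea into a general criterion. In Section~\ref{sec:cat-vs-mon} we apply it to the two steps above and compare categories with monoids. Theorems~\ref{intro:global} and~\ref{intro:equivariant} are proved in Section~\ref{sec:models}, and Theorem~\ref{intro:families} in Section~\ref{sec:infinite}. The appendix contains the model structure.

\section{Categorical homotopy fixed points}\label{sec:hfp}
\subsection{A reminder on homotopy fixed points}
Throughout, $G$ is a discrete group, and a $G$-category is a small category with a strict $G$-action. We write $BM$ for the one-object category of a monoid $M$, with $m\circ n=mn$. We write $EH$ for the category with object set $H$ and exactly one morphism between any two objects, on which $H$ acts by left translation. A functor is a \emph{weak homotopy equivalence} if its nerve is one.

\begin{defi}
Let $C$ be an $H$-category. An object of $C^{hH}$ is an object $c\in C$ together with morphisms $a_h\colon h.c\to c$ for $h\in H$ such that
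\[
a_1=\id\qquad\text{and}\qquad a_{hk}=a_h\circ h.a_k.
\]
A morphism $(c,a)\to(c',a')$ is a map $f\colon c\to c'$ with $f\circ a_h=a'_h\circ h.f$ for all $h$.

For a $G$-category $C$ and a homomorphism $\phi\colon H\to G$ we put $C^{h\phi}=(\phi^*C)^{hH}$. We write $|C|_\phi$ for the geometric realization of $\N(C^{h\phi})$, and $(-)^\phi$ for strict fixed points. A $G$-functor $f$ is a \emph{$\phi$-equivalence} if $f^{h\phi}$ is a weak homotopy equivalence. It is a \emph{$G$-global weak equivalence} if this holds for every $\phi$ with finite source.
\end{defi}

The category $C^{hH}$ is isomorphic to the category $\Fun(EH,C)^H$ of equivariant functors. For a trivial action it is $\Fun(BH,C)$, so the case $G=1$ gives Schwede's \emph{global equivalences}. We apply all of these notions to $G$-monoids via the functor $B$.

\begin{ex}\label{ex:basic}
We will use three special cases.
\begin{enumerate}
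\item The objects of $(BM)^{hH}$ are the \emph{cocycles} $\alpha\colon H\to M^\times$, i.e.\ the maps with $\alpha_{hk}=\alpha_h\cdot h.\alpha_k$. The trivial cocycle serves as base point.
\item The maps $a_h$ are always invertible. If $C$ has no isomorphisms except identities, then $C^{hH}=C^H$.
\item Let $f$ be an $H$-functor whose underlying functor is an equivalence. Then $f^{hH}$ is an equivalence, since the structure maps $a_h$ can be transported along isomorphisms and lift uniquely along fully faithful functors.
\end{enumerate}
\end{ex}

\begin{constr}
The \emph{double mapping cylinder} of a span $C_1\xleftarrow{p_1}C_0\xrightarrow{p_2}C_2$ is its Grothendieck construction $\Cyl(C_\bullet)$. It contains the three $C_i$ as disjoint full subcategories. Its only other morphisms go from $c\in C_0$ to $d\in C_i$ with $i\in\{1,2\}$, and these are the maps $p_i(c)\to d$. By Thomason's theorem \cite[Theorem~1.2]{thomason-hocolim}, its nerve is naturally a homotopy pushout of the nerves of the $C_i$.

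For a span of $H$-categories, the definitions give an isomorphism
\begin{equation}\label{eq:cyl}
\Cyl(C_\bullet)^{hH}\cong\Cyl(C_\bullet^{hH}).
\end{equation}
\end{constr}

Call a commutative square of $G$-categories \emph{$\phi$-cocartesian} if $|-|_\phi$ sends it to a homotopy pushout. By \eqref{eq:cyl}, this holds precisely when the induced functor from the double mapping cylinder to the last corner is a $\phi$-equivalence.

\subsection{Trees and homotopy pushouts}
\begin{constr}
For a $G$-functor $q\colon C\to BM$, let $\El(q)$ be the comma category over the unique object of $BM$. Its objects are the pairs $(c,m)$ with $c\in C$ and $m\in M$. A morphism $(c,m)\to(c',m')$ is a map $f\colon c\to c'$ with $m=m'q(f)$.

Let $H$ act through $\phi\colon H\to G$. Each cocycle $\alpha\in(BM)^{h\phi}$ defines an $H$-action on $\El(q)$ by
\begin{equation}\label{eq:twist}
h*(c,m)=(h.c,\ \alpha_h\cdot h.m),\qquad h*f=h.f.
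\end{equation}
A map $a_h\colon h.c\to c$ is a morphism $h*(c,m)\to(c,m)$ if and only if $\alpha_h\cdot h.m=m\,q(a_h)$. For $(c,a)\in C^{h\phi}$, these equations also say that $m$ is a morphism $q^{h\phi}(c,a)\to\alpha$. With respect to the action \eqref{eq:twist} we therefore have
\begin{equation}\label{eq:comma}
\El(q)^{hH}\cong q^{h\phi}\downarrow\alpha.
\end{equation}
\end{constr}

Consider now a commutative square of $G$-categories
\begin{equation}\label{eq:square}
\begin{tikzcd}
C_0\arrow[r]\arrow[d]&C_1\arrow[d,"q_1"]\\
C_2\arrow[r,"q_2"']&BM
\end{tikzcd}
\end{equation}
with diagonal $q_0$. Its \emph{Bass--Serre graph} $\Theta$ is the bipartite graph with vertex set $\pi_0\El(q_1)\amalg\pi_0\El(q_2)$ and edge set $\pi_0\El(q_0)$. Every cocycle gives an $H$-action on $\Theta$ preserving the two types of vertices.

\begin{prop}\label{prop:criterion}
Assume the following:
\begin{enumerate}
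\item each component of each $\El(q_i)$ has a terminal object;
\item $\Theta$ is a tree;
\item for every cocycle $\alpha\in(BM)^{h\phi}$, the associated action of $H$ fixes a vertex of $\Theta$.
\end{enumerate}
Then \eqref{eq:square} is $\phi$-cocartesian. If $H$ is finite, then (3) follows from (2).
\end{prop}
\begin{proof}
Let $q\colon\Cyl(C_\bullet)\to BM$ be the induced functor. By Quillen's Theorem~A \cite{quillen} it is enough to show that $q^{h\phi}\downarrow\alpha$ is weakly contractible for every $\alpha$. We have an equivariant isomorphism $\El(q)\cong\Cyl(\El(q_\bullet))$. Thus \eqref{eq:cyl} and \eqref{eq:comma} give
\[
q^{h\phi}\downarrow\alpha\cong\Cyl\big(\El(q_\bullet)^{hH}\big).
\]

The category $\El(q_i)^{hH}$ is the disjoint union of the categories $D^{hH}$, where $D$ ranges over the $H$-invariant components of $\El(q_i)$. Let $t$ be terminal in such a component $D$. The unique maps $h.t\to t$ make $t$ an object of $D^{hH}$, and this object is terminal. Indeed, all equations to be checked are between parallel maps with target $t$. Hence
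\[
\El(q_i)^{hH}\longrightarrow\big(\pi_0\El(q_i)\big)^H
\]
is a weak homotopy equivalence onto a discrete category. It follows that $q^{h\phi}\downarrow\alpha$ is weakly equivalent to the homotopy pushout of these three sets, which is the graph $\Theta^H$.

This graph is non-empty by (3). The geodesic between two fixed vertices is fixed, so $\Theta^H$ is a tree and thus contractible. Finally, a finite group acting on a tree without inversions fixes a vertex \cite[I.4.3]{serre}.
\end{proof}

\section{Categories vs.\ monoids}\label{sec:cat-vs-mon}
The following definition lets us treat finite and infinite groups together.

\begin{defi}
A homomorphism $\phi\colon H\to G$ is \emph{admissible} if one of the following holds:
\begin{enumerate}
\item $H$ is finite;
\item $\phi$ is trivial, and no quotient of $H$ is infinite cyclic or a free product of two non-trivial groups.
\end{enumerate}
\end{defi}

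For the rest of this section, $\phi\colon H\to G$ denotes an admissible homomorphism.

\subsection{Identifying objects}
The functor $B$ from monoids to categories has a left adjoint $U$. The monoid $UC$ is generated by symbols $[f]$ for the morphisms of $C$, subject to $[\id]=1$ and to $[f][g]=[fg]$ whenever $fg$ is defined. Read from left to right, these relations shorten words, and their overlaps are resolved by the associativity and unit laws of $C$. Consequently every $m\in UC$ has a unique \emph{reduced} expression $[f_1]\cdots[f_k]$, in which no $f_i$ is an identity and no composite $f_if_{i+1}$ is defined. We write $|m|=k$.

\begin{prop}\label{prop:collapse}
For every $G$-category $C$, the square
\[
\begin{tikzcd}
\Ob C\arrow[r]\arrow[d]&C\arrow[d,"\eta"]\\
*\arrow[r]&BUC
\end{tikzcd}
\]
is $\phi$-cocartesian.
\end{prop}
\begin{proof}
We may assume that $C$ is non-empty. We check the three conditions of Proposition~\ref{prop:criterion}.

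The comma categories belonging to $*$ and $\Ob C$ are the discrete categories $UC$ and $\Ob C\times UC$. To describe $\El(\eta)$, let $V$ be the set of pairs $(w,d)\in UC\times\Ob C$ such that $w=1$ or the last letter of $w$ has source different from $d$. For a fixed object $c$, every $m\in UC$ can be written uniquely as
\[
m=w[f]\qquad\text{with $(w,d)\in V$ and $f\colon c\to d$.}
\]
Namely, $f$ must be the last letter of $m$ if there is one and its source is $c$, and $f$ must be $\id_c$ otherwise. Since $w[f][g]=w[fg]$ for every $g$ with target $c$, we obtain
\[
\El(\eta)\cong\coprod_{(w,d)\in V}C\downarrow d.
\]
This proves (1).

The graph $\Theta$ has vertex set $UC\amalg V$. For each $(w,d)\in V$ and each $f\colon c\to d$ it has one edge $(c,w[f])$, which joins $(w,d)$ to $w[f]$. Give $m\in UC$ the height $2|m|$, and give $(w,d)$ the height $2|w|+1$. Every edge changes the height by one. The only edge descending from $(w,d)$ is the one with $f=\id_d$. The only edge descending from $m\ne1$ is the one for which $f$ is the last letter of $m$. As $1$ is the only vertex of height zero, $\Theta$ is a tree.

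It remains to prove (3) for an admissible $\phi$ of the second kind. A cocycle is then a homomorphism $\alpha\colon H\to(UC)^\times$, and it acts by left multiplication. Let $R\subset UC$ be the set of elements having a right inverse. Let $\Theta'\subset\Theta$ consist of the edges $(c,m)$ with $m\in R$ and their endpoints. Since $w[f]\in R$ implies $w\in R$, the descending edge at any vertex of $\Theta'$ belongs to $\Theta'$. So $\Theta'$ is a subtree.

The group $(UC)^\times$ preserves $R$ and acts freely on it. Hence $\alpha(H)$ acts on $\Theta'$ without inversions and with trivial edge stabilizers. By the structure theorem of Bass--Serre theory \cite[I.5.4]{serre}, $\alpha(H)$ is a free product of a free group and a family of vertex stabilizers. By admissibility, the free factor is trivial and at most one of the other factors is non-trivial. Thus $\alpha(H)$ fixes a vertex.
\end{proof}

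\begin{cor}\label{cor:wedge}
For $G$-monoids $M$ and $M'$ with free product $M*M'$, the map $|BM|_\phi\vee|BM'|_\phi\to|B(M*M')|_\phi$ is a homotopy equivalence.
\end{cor}
\begin{proof}
Apply the proposition to $C=BM\amalg BM'$.
\end{proof}

We write $F(S)$ for the free monoid on a $G$-set $S$. It has no non-trivial units, so $BF(S)^{h\phi}=BF(S^\phi)$. As usual for a free monoid, the generators define a homotopy equivalence $\bigvee_{S^\phi}S^1\to|BF(S)|_\phi$.

\subsection{Attaching cells}
We next want to make a given family of elements of a monoid null-homotopic, without any further change to the homotopy fixed points.

\begin{constr}\label{constr:cone}
Let $M$ be a $G$-monoid, let $S$ be a $G$-set, and let $x\colon S\to M$ be equivariant. The $G$-monoid $K(M,x)$ is obtained from $M$ by adjoining generators $a_s,b_s$ for $s\in S$ and one further generator $z$, subject to
\begin{equation}\label{eq:relations}
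a_sb_s\,z=z,\qquad a_sb_sa_s\,z=z,\qquad a_sx_sb_sb_s\,z=z,\qquad z^2=z.
\end{equation}
The group $G$ fixes $z$ and permutes the $a_s$ and $b_s$ through their indices.
\end{constr}

Homotopically, the first two relations cancel $a_s$ and $b_s$ again. The purpose of these generators is the freeness statement in the next lemma.

Put $A=\{a_s,b_s:s\in S\}$ and $L=M*F(A)$. Let $Y=S\times\{1,2,3\}$, and define $F(Y)\to L$ by sending the three generators belonging to $s$ to
\[
a_sb_s,\qquad a_sb_sa_s,\qquad a_sx_sb_sb_s.
\]
Let $T\subset L$ be the set of elements that are not of the form $ly$ with $l\in L$ and $y\in Y$. Note that $1\in T$.

\begin{lemma}\label{lemma:normal-form}
Multiplication $T\times F(Y)\to L$ is bijective. Moreover, every element of $K(M,x)$ has a unique expression
\begin{equation}\label{eq:normal-form}
w_0\,z\,w_1\,z\cdots z\,w_k
\end{equation}
with $k\ge0$ and $w_i\in L$, such that $w_i\in T$ for $i<k$ and $w_i\ne1$ for $0<i<k$.
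\end{lemma}
\begin{proof}
Each element of $L$ is uniquely of the form $m_0t_1m_1\cdots t_rm_r$ with $m_i\in M$ and $t_i\in A$. For a product $ly$ with $y\in Y$, the pair $(t_{r-1},t_r)$ is $(a_s,b_s)$, $(b_s,a_s)$, or $(b_s,b_s)$, according to the type of $y$. So the product determines $y$. It then determines $l$ as well, because $y$ begins with a letter of $A$. Thus $L\times Y\to L$ is injective with image $L\smallsetminus T$. Induction on $r$ gives the first claim.

The relations \eqref{eq:relations} now bring every element of $K(M,x)$ into the form \eqref{eq:normal-form}. For uniqueness, let $\Omega$ be the set of sequences $(w_0,\dots,w_k)$ satisfying the stated conditions. Let $L$ act on $\Omega$ by right multiplication on the last entry. To define the action of $z$, write $w_k=tf$ with $t\in T$ and $f\in F(Y)$, and put
\[
(w_0,\dots,w_k).z=
\begin{cases}
(w_0,\dots,w_{k-1},1)&\text{if $k\ge1$ and $t=1$,}\\
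(w_0,\dots,w_{k-1},t,1)&\text{otherwise.}
\end{cases}
\]
This operation is idempotent. It is also unchanged if we first multiply $w_k$ by an element of $Y$. Hence $K(M,x)$ acts on $\Omega$ from the right. The element \eqref{eq:normal-form} sends $(1)$ to $(w_0,\dots,w_k)$, which proves uniqueness.
\end{proof}

Let $Z$ be the monoid obtained from $F(Y)$ by adjoining $z$ with the relations $z^2=z$ and $yz=z$ for $y\in Y$. The same argument, with $F(Y)$ in place of $L$, shows that $Z=F(Y)\amalg zF(Y)$ with unique expressions.

\begin{lemma}\label{lemma:amalgam}
The space $|BZ|_\phi$ is contractible, and the square
\[
\begin{tikzcd}
BF(Y)\arrow[r]\arrow[d]&BL\arrow[d]\\
BZ\arrow[r]&BK(M,x)
\end{tikzcd}
\]
is $\phi$-cocartesian.
\end{lemma}
\begin{proof}
The monoid $Z$ has no non-trivial units, so $(BZ)^{h\phi}=B(Z^\phi)$. Since $mz=z$ for every $m\in Z$, the element $z\in Z^\phi$ is a natural transformation from the constant endofunctor of $B(Z^\phi)$ to the identity. This proves the first claim.

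Write $K=K(M,x)$. In terms of the normal form \eqref{eq:normal-form}, define subsets of $K$ by
\[
E=\{w_k\in T\},\qquad V_1=\{w_k=1\},\qquad V_2=\{w_k\in T\smallsetminus\{1\}\}\cup\{1\}.
\]
By Lemma~\ref{lemma:normal-form}, $K$ is a free right $F(Y)$-set on $E$ and a free right $L$-set on $V_1$. It is also a free right $Z$-set on $V_2$. Indeed, the normal forms with $k\ge1$ and $w_k\in F(Y)$ are exactly the products $vzf$ with $v\in V_2$ and $f\in F(Y)$. The remaining normal forms are exactly the products $vf$. In both cases $v$ and $f$ are unique. Thus condition (1) of Proposition~\ref{prop:criterion} holds, with the basis elements as terminal objects.

The graph $\Theta$ has edge set $E$ and vertex set $V_1\amalg V_2$. The edge $1$ joins the two copies of $1$. Every other $e\in E$ belongs to exactly one of $V_1$ and $V_2$. If $e\in V_1$, then the edge $e$ joins the vertex $e$ to the vertex of $V_2$ obtained by deleting the final $z$. If $e\in V_2$, then it joins $e$ to the vertex of $V_1$ obtained by replacing $w_k$ with $1$.

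Define the height of a vertex as the number of letters $z$ plus the number of non-trivial $w_i$ in its normal form. Then every vertex of positive height has exactly one descending edge, and every edge other than $1$ arises in this way. Hence $\Theta$ is a tree.

Finally, there is a homomorphism from $K$ to the multiplicative monoid $\{0,1\}$ that sends $z$ to $0$ and $L$ to $1$. So all units of $K$ lie in $L$. For every cocycle, the action \eqref{eq:twist} therefore preserves the component $L\subset K$, that is, it fixes the vertex $1\in V_1$. Proposition~\ref{prop:criterion} now applies.
\end{proof}

For $s\in S^\phi$, the element $x_s$ is an endomorphism of the trivial cocycle. It thus defines a loop in $|BM|_\phi$.

\begin{prop}\label{prop:cone}
The map $|BM|_\phi\to|BK(M,x)|_\phi$ extends to a homotopy equivalence from the space obtained by attaching a $2$-cell to $|BM|_\phi$ along $x_s$ for each $s\in S^\phi$.
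\end{prop}
\begin{proof}
Put $X=|BM|_\phi$. By Corollary~\ref{cor:wedge}, $|BL|_\phi$ is equivalent to the wedge of $X$ with circles $a_s,b_s$ for $s\in S^\phi$. By Lemma~\ref{lemma:amalgam}, $|BK(M,x)|_\phi$ is obtained from this up to homotopy by coning off a wedge of circles indexed by $Y^\phi$. Our map therefore extends to a homotopy equivalence from the complex $X'$ obtained by adding to $X$, for each $s\in S^\phi$, the two circles and three $2$-cells attached along
\[
a_sb_s,\qquad a_sb_sa_s,\qquad a_sx_sb_sb_s.
\]

Let $D\subset X'$ consist of the base point, the new circles, and the $2$-cells of the first two kinds. The words $ab$ and $aba$ form a basis of the free group on $a$ and $b$. So $D$ is simply connected and acyclic, hence contractible. It meets $X$ only in the base point. Thus $X'\to X'/D$ is a homotopy equivalence, and it is one relative to $X$ since both inclusions of $X$ are cofibrations. In $X'/D$ the remaining cells are attached along the loops $x_s$.
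\end{proof}

\subsection{The comparison}
A \emph{spanning tree} of a $G$-category $C$ is a directed $G$-tree $P$ with vertex set $\Ob C$, together with an equivariant choice of a morphism $x_s\colon c\to d$ for each edge $s$ from $c$ to $d$. We write $K(C,P)$ for the monoid $K(UC,x)$ associated with the elements $[x_s]$.

\begin{thm}\label{thm:tree}
If $P$ is a spanning tree of $C$, then the composite $C\to BUC\to BK(C,P)$ is a $\phi$-equivalence for every admissible $\phi$.
\end{thm}
\begin{proof}
Put $X=|C|_\phi$ and $O=(\Ob C)^\phi$, and let $Q$ be the realization of $P^\phi$. The image of $\phi$ is finite, so $Q$ is a non-empty tree with vertex set $O$. The morphisms $x_s$ extend the inclusion $O\subset X$ to a map $Q\to X$.

By Proposition~\ref{prop:collapse}, the map $X/O\to|BUC|_\phi$ is a homotopy equivalence. The quotient $Q/O$ is a wedge of circles, and these are sent to the loops $[x_s]$. Let $W$ be the wedge of discs bounding these circles, and form the two pushouts
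\[
\begin{tikzcd}
Q\arrow[r]\arrow[d]&Q/O\arrow[r]\arrow[d]&W\arrow[d]\\
X\arrow[r]&X/O\arrow[r]&X''.
\end{tikzcd}
\]
The left square is a homotopy pushout because $O\to Q$ and $O\to X$ are cofibrations. The right one is a homotopy pushout because $Q/O\to W$ is a cofibration. Both $Q$ and $W$ are contractible, so $X\to X''$ is a homotopy equivalence. By Proposition~\ref{prop:cone}, the map $X\to|BK(C,P)|_\phi$ extends to a homotopy equivalence from $X''$. The theorem follows.
\end{proof}

A connected $G$-category need not have a spanning tree, let alone a natural one. We remedy this by passing to an equivalent category. Write $G\text{-}\cat{Cat}_*^{\conn}$ for the category of connected $G$-categories with a chosen $G$-fixed object, and $G\text{-}\cat{Mon}$ for the category of $G$-monoids.

\begin{constr}\label{constr:paths}
Let $C\in G\text{-}\cat{Cat}_*^{\conn}$. A \emph{path} in $C$ is a finite, possibly empty, zig-zag of morphisms that starts at the base object. The direction of each step is part of the data. Write $e(p)$ for the endpoint of a path $p$. Let $\widetilde C$ be the $G$-category whose objects are the paths and whose morphisms are given by
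\[
\widetilde C(p,p')=C(e(p),e(p')).
\]
It is pointed by the empty path. The functor $e\colon\widetilde C\to C$ is fully faithful and surjective on objects.

Join each non-empty path to the path obtained by deleting its last step. Orient this edge in the direction of that step, and label it by the corresponding morphism. This defines a spanning tree $P_C$ of $\widetilde C$, and we put
\[
\mathbf M(C)=K(\widetilde C,P_C).
\]
A pointed $G$-functor sends paths to paths of the same length, compatibly with the labels. Hence $\mathbf M$ is a functor to $G\text{-}\cat{Mon}$.
\end{constr}

A functor between categories with weak equivalences is a \emph{homotopy equivalence} if it preserves weak equivalences and has an inverse up to natural zig-zags of weak equivalences, where the inverse also preserves weak equivalences. Such a functor induces an equivalence of the associated quasi-categories, which we denote by $(-)^\infty$.

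\begin{thm}\label{thm:comparison}
Let $\mathcal A$ be any class of admissible homomorphisms to $G$. Take as weak equivalences the maps that are $\phi$-equivalences for all $\phi\in\mathcal A$. Then
\[
B\colon G\text{-}\cat{Mon}\longrightarrow G\text{-}\cat{Cat}_*^{\conn}
\]
is a homotopy equivalence with homotopy inverse $\mathbf M$. In particular, this holds for the $G$-global weak equivalences.
\end{thm}
\begin{proof}
By Example~\ref{ex:basic}(3) and Theorem~\ref{thm:tree}, the natural pointed functors
\[
C\xleftarrow{\ e\ }\widetilde C\longrightarrow B\mathbf M(C)
\]
are weak equivalences. In particular, $\mathbf M$ preserves weak equivalences.

If $C=BM$, then the inclusion of the full subcategory on the empty path is a natural section of $e$. Its composite with the right-hand functor is a natural homomorphism $M\to\mathbf M(BM)$. This is a weak equivalence by $2$-out-of-$3$.
\end{proof}

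\section{Modelling global and equivariant spaces by monoids}\label{sec:models}
\subsection{Global spaces}
Let $\mathcal S_\gl$ be the quasi-category of presheaves of spaces on the $2$-category of the groupoids $BH$ with $H$ finite. These are called orbispaces in \cite{schwede}. We write $B_\gl H$ for the presheaf represented by $BH$. The \emph{underlying space} of a global space is its value at the trivial group.

We use the following result of Schwede \cite[Theorems~1.12 and~3.6]{schwede}. The category $\cat{Cat}$ has a model structure whose weak equivalences and fibrations are created by the functors $\Fun(BH,-)$, for $H$ finite, from Thomason's model structure. Moreover, the global nerve $\N_\gl C=\N\Fun(-,C)$ induces an equivalence $\cat{Cat}^\infty\simeq\mathcal S_\gl$.

\begin{thm}\label{thm:global}
With respect to the global equivalences, the functor
\[
\N_\gl\circ B\colon\cat{Mon}^\infty\longrightarrow(\mathcal S_\gl)_*
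\]
is fully faithful. Its essential image consists of the pointed global spaces with connected underlying space.
\end{thm}
\begin{proof}
Acyclic fibrations in Schwede's model structure are surjective on objects, so the terminal category is cofibrant. Localization commutes with forming the slice under a cofibrant object, by the dual of \cite[Corollary~7.6.13]{cisinski}. Hence $(\cat{Cat}_*)^\infty\simeq(\mathcal S_\gl)_*$.

The inclusion $\cat{Cat}_*^{\conn}\to\cat{Cat}_*$ has a right adjoint, which takes the component of the base object. This adjoint preserves global equivalences, since these induce bijections on components and $\Fun(BH,-)$ preserves disjoint unions. The adjunction therefore descends to the localizations, where its unit is still invertible. So $(\cat{Cat}_*^{\conn})^\infty$ embeds fully faithfully, and its image consists of the objects with connected underlying space. Now apply Theorem~\ref{thm:comparison} with $G=1$.
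\end{proof}

Call a global space \emph{finite} if it can be built from $\varnothing$ by finitely many pushouts in $\mathcal S_\gl$ along projections $B_\gl H\times S^{n-1}\to B_\gl H$ with $n\ge0$.

\begin{cor}\label{cor:fp}
Every finite global space with connected underlying space is the global nerve of a finitely presented monoid.
\end{cor}
\begin{proof}
We first show by induction on the number of cells that every finite global space is the global nerve of a finite category. Let $C$ be finite. By the Yoneda Lemma, a map $B_\gl H\times S^{n-1}\to\N_\gl C$ amounts to a map $S^{n-1}\to\N\Fun(BH,C)$. By simplicial approximation it is represented by a functor $Q\to\Fun(BH,C)$, where $Q$ is a finite poset whose nerve is an iterated subdivision of $\partial\Delta^n$. By \eqref{eq:cyl}, the pushout is the global nerve of the finite category $\Cyl(BH\gets BH\times Q\to C)$.

If $C$ is finite and connected, choose any spanning tree $P$. The defining presentation of $K(C,P)$ is then finite, and Theorem~\ref{thm:tree} applies.
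\end{proof}

\begin{warn}\label{warn:finite}
Unlike in the non-equivariant situation \cite{ben-bassat}, finite monoids do not suffice even when the underlying space is simply connected.

Let $X$ be obtained from $B_\gl C_2\vee B_\gl C_2$ by attaching two $2$-cells with trivial isotropy that kill the underlying fundamental group. Then $\pi_0X(BH)$ is the wedge of two copies of $\mathrm{Hom}(H,C_2)$, joined at the trivial homomorphism. Suppose that $X\simeq\N_\gl BM$. The two copies of $\id_{C_2}$ are then represented by homomorphisms $C_2\to M^\times$. If their images generated a finite group $H$, then the inclusion of $H$ would give an element of $\pi_0X(BH)$ restricting to both copies. This is impossible, as restriction preserves each wedge summand. So $M^\times$ is not even locally finite.
\end{warn}

\subsection{Equivariant spaces}
Let $G$ again be any discrete group. In this subsection, a map of $G$-simplicial sets is a weak equivalence if it is one on $H$-fixed points for all finite $H\subset G$. For finite $G$, this gives the homotopy theory of genuine $G$-spaces. A map $f$ of $G$-categories or $G$-monoids is a weak equivalence if $f^{hH}$ is a weak homotopy equivalence for all finite $H\subset G$. Write $G\text{-}\cat{SSet}_*^{\conn}$ for the category of pointed $G$-simplicial sets whose underlying simplicial set is connected.

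\begin{thm}\label{thm:equivariant}
The functor
\[
G\text{-}\cat{Mon}\longrightarrow G\text{-}\cat{SSet}_*^{\conn},\qquad M\longmapsto\N\Fun(EG,BM)
\]
is a homotopy equivalence.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:comparison} it suffices to prove the same statement for $\Phi=\N\Fun(EG,-)$ on $G\text{-}\cat{Cat}_*^{\conn}$. This is a pointed variant of a result of \cite{lenz-cat}, and we include the argument.

Put $D=\Fun(EG,C)$, with the conjugation action, and let $H\subset G$ be finite. Choosing an $H$-map $G\to H$ shows that the inclusion $EH\to EG$ and the projection $EH\times EG\to EG$ have equivariant inverses up to equivariant isomorphism. The inclusion thus gives an equivalence $D^H\to C^{hH}$, so $\Phi$ preserves weak equivalences. The projection shows that $D^H\to D^{hH}$ is an equivalence; in particular, $D$ is saturated in the sense of \cite{lenz-genuine}.

In the other direction, let $\Gamma X=\Delta\downarrow X$ be the category of simplices of $X$, pointed by the base vertex. It has no isomorphisms except identities. Hence
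\[
(\Gamma X)^{hH}=(\Gamma X)^H=\Gamma(X^H)\qquad\text{and}\qquad\Phi\Gamma X=\N\Gamma X.
\]
The last vertex map $\N\Gamma X\to X$ is a natural weak homotopy equivalence for every simplicial set \cite[VI.3]{illusie}. Applying this to fixed points shows that $\Gamma$ preserves weak equivalences and that $\Phi\Gamma X\to X$ is a weak equivalence.

For $X=\N D$, the last vertex map is the nerve of a functor. We get natural pointed $G$-functors
\[
\Gamma\Phi C\longrightarrow D\longleftarrow C.
\]
On homotopy fixed points, the first is the composite $\Gamma\N(D^H)\to D^H\to D^{hH}$ of two weak homotopy equivalences. The second is the inclusion of the constant functors, which is a weak equivalence by Example~\ref{ex:basic}(3).
\end{proof}

\begin{ex}
Let $G$ be a non-trivial finite group, and let $Y$ be any pointed space with trivial action. The join of $Y$ with $|EG|$ is contractible, and its $G$-fixed points are $Y$. So there is a $G$-monoid with contractible classifying space whose category of cocycles has the homotopy type of $Y$. For a group of coefficients, by contrast, the category of cocycles is always a groupoid.
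\end{ex}

\section{Families of infinite groups}\label{sec:infinite}
We finally show that the second condition in the definition of admissibility is optimal.

\begin{thm}\label{thm:families}
For a non-empty class of groups $\mathcal F$ closed under homomorphic images, the following are equivalent:
\begin{enumerate}
\item No group in $\mathcal F$ is infinite cyclic or a free product of two non-trivial groups.
\item The functor $B\colon\cat{Mon}\to\cat{Cat}_*^{\conn}$ is a homotopy equivalence with respect to the $\mathcal F$-equivalences.
\item Every connected small category is related to some $BM$ by a zig-zag of $\mathcal F$-equivalences.
\end{enumerate}
\end{thm}
\begin{proof}
Under (1), the map $H\to1$ is admissible for all $H\in\mathcal F$, so (2) follows from Theorem~\ref{thm:comparison}. Clearly (2) implies (3).

For the remaining implication, let $C$ be connected and let $H\in\mathcal F$. A functor $BH\to C$ induces a conjugacy class of homomorphisms $H\to\pi_1(\N C)$, and this class depends only on the component of the functor in $\Fun(BH,C)$. Call the homomorphisms arising in this way \emph{visible}. As $\mathcal F$ contains the trivial group, an $\mathcal F$-equivalence induces an isomorphism of fundamental groups, and this isomorphism matches the visible homomorphisms on the two sides. For $C=BM$, the visible homomorphisms are those which factor through $M^\times\to\pi_1(\N BM)$ up to conjugacy.

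Suppose that (1) fails. If $\mathcal F$ contains a free product $A*A'$ of non-trivial groups, let $H$ be this group. Otherwise let $H=\mathbb Z$ and $A=A'=C_2$. In both cases $H$, $A$, and $A'$ belong to $\mathcal F$. Consider
\[
C=\Cyl(BA\gets *\to BA'),
\]
whose fundamental group is $A*A'$. The inclusions of the two factors are visible. Moreover, the image of every visible homomorphism is conjugate into one of the factors.

Assume that $C$ is $\mathcal F$-equivalent to $BM$. Then there are homomorphisms $\iota\colon A\to M^\times$ and $\iota'\colon A'\to M^\times$ whose composites to $A*A'$ are conjugate to the inclusions. Choose non-trivial elements $a\in A$ and $a'\in A'$, and put $u=\iota(a)\iota'(a')$. The image of $u$ in $A\times A'$ has two non-trivial coordinates. So its image in $A*A'$ is not conjugate into either factor. For both choices of $H$, however, $u$ lies in the image of a homomorphism $H\to M^\times$. This gives a visible homomorphism whose image is not conjugate into a factor, a contradiction.
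\end{proof}

\appendix
\section{A model structure on \texorpdfstring{$G$}{G}-monoids}
Let $j_n\colon c\Sd^2\partial\Delta^n\to c\Sd^2\Delta^n$ be Thomason's generating cofibrations, where $c$ is left adjoint to the nerve. They are Dwyer maps of posets, and the nerve sends pushouts along Dwyer maps to homotopy pushouts \cite[Propositions~4.2 and~4.3]{thomason-model}. For $\psi\colon J\to G$ with $J$ finite, put $E_\psi=(G\times EJ)/J$, where $J$ acts on $G$ through $\psi$ by right translation. Then $G$-functors $E_\psi\times Q\to C$ correspond to functors $Q\to C^{h\psi}$.

\begin{thm}\label{thm:model}
The category $G\text{-}\cat{Mon}$ has a left proper combinatorial model structure whose weak equivalences are the $G$-global weak equivalences. The maps $U(E_\psi\times j_n)$ are generating cofibrations, where $n\ge0$ and the source of $\psi$ ranges over representatives of the finite groups.
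\end{thm}

\begin{lemma}\label{lemma:dwyer}
For every $G$-category $E$, pushouts of $G$-categories along $E\times j_n$ are $\phi$-cocartesian for all $\phi\colon H\to G$ with $H$ finite.
\end{lemma}
\begin{proof}
The functor $E\times j_n$ is a Dwyer map, and $\Fun(EH,-)$ preserves pushouts along Dwyer maps \cite[Proposition~1.1 and Theorem~1.5]{schwede}. All functors from $EH$ to a poset are constant. Applying $\Fun(EH,-)$ therefore gives a pushout $D$ of $H$-categories along $E'\times j_n$, where $E'=\Fun(EH,E)$.

Write $j_n\colon Q\to Q'$, and let $k\colon E'\times Q\to C'$ be the attaching map. By \cite[Construction~1.2]{schwede}, $D$ consists of the full subcategories $C'$ and $E'\times(Q'\smallsetminus Q)$ together with the morphism sets
\[
D\big(d,(e,v)\big)=C'\big(d,k(e,r(v))\big).
\]
Here $d\in C'$, the element $v\in Q'\smallsetminus Q$ lies in the cosieve generated by $Q$, and $r$ is the right adjoint from this cosieve to $Q$. There are no other morphisms. This description is $H$-equivariant, and its fixed points have the same form. So $D^H$ is the pushout of $(C')^H$ along the Dwyer map $(E')^H\times j_n$, and its nerve is the required homotopy pushout.
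\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
The category $G\text{-}\cat{Mon}$ is locally presentable. By \cite[Proposition~A.2.6.13]{htt}, it suffices to check three conditions.

First, the weak equivalences must form a perfect class. This follows from \cite[Corollary~A.2.6.12]{htt}: they are created by the functor $M\mapsto\big(\N(BM)^{h\psi}\big)_\psi$ to a product of copies of $\cat{SSet}$, and this functor preserves filtered colimits.

Second, every map $f$ with the right lifting property against the generators must be a weak equivalence. By adjunction, the lifting property says that each $\Ex^2\N(Bf)^{h\psi}$ is an acyclic Kan fibration, so this holds.

Third, consider an attaching map $U(E_\psi\times Q)\to M$, where $j_n\colon Q\to Q'$, and a weak equivalence $M\to M'$. We must show that the induced map between the two pushouts along $U(E_\psi\times j_n)$ is a weak equivalence. Since $U$ is a left adjoint and $UB\cong\id$, this map is obtained by applying $U$ to
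\[
BM\amalg_{E_\psi\times Q}(E_\psi\times Q')\longrightarrow BM'\amalg_{E_\psi\times Q}(E_\psi\times Q').
\]
This functor is bijective on objects, and it is a $G$-global weak equivalence by Lemma~\ref{lemma:dwyer}. By Proposition~\ref{prop:collapse}, $U$ sends every such functor to a $G$-global weak equivalence.
\end{proof}

\end{document}
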